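\documentclass[a4paper,runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{times}

\spnewtheorem{prop}{Property}{\bfseries}{\itshape}
\renewenvironment{proof}{{\em Proof.\ }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\newcommand{\CR}{\mathrm{cr}}
\newcommand{\RCR}{\overline{\mathrm{cr}}}

\begin{document}
\title{Drawings with Few Bends and\\ a Near-Optimal Number of Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Few Bends and a Near-Optimal Number of Crossings}
\institute{}
\maketitle

\begin{abstract}
The \emph{crossing number} of a graph is the least number of crossings in a drawing whose edges are arbitrary curves. We show that one bend per edge, or no bend at all if the degree is bounded, is enough to come within a polylogarithmic factor of this number. Precisely, let $G$ have crossing number $k$. Then: (1) $G$ has a drawing with at most one bend per edge and $O(k\log k\log\log k)$ crossings, and (2) if $G$ has maximum degree $\Delta$, it has a straight-line drawing with $O(\Delta^2k\log k\log\log k)$ crossings. Neither bound depends on the size of $G$. The previous bounds, $O(k^2)$ and $O(\Delta k^2)$ respectively, are due to Bienstock and Dean (1993 and 1992). Our results show that the optimal exponent of $k$ is $1$ in both problems.
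\end{abstract}

\section{Introduction}
\label{se:introduction}

Let $G$ be a graph. The \emph{crossing number} $\CR(G)$ is the minimum number of crossings in a drawing of $G$ in the plane. For an integer $b\geq 0$, let $\RCR_b(G)$ be the same minimum taken over the drawings in which every edge is a polygonal curve with at most $b$ bends. Thus $\RCR_0(G)$ is the \emph{rectilinear crossing number}, and $\RCR_0(G)\geq\RCR_1(G)\geq\dots\geq\CR(G)$. In the literature, $\RCR_b$ is known as the $(b+1)$-polygonal crossing number.

Bends and crossings are two of the standard measures of the quality of a drawing, and it is a classical question how much of one has to be paid to save on the other. For planar graphs there is nothing to pay, by F\'ary's theorem~\cite{fary}. In general, the two goals conflict. Bienstock~\cite{bienstock} proved that $\Theta(\sqrt k)$ bends per edge are sufficient, and sometimes necessary, to draw a graph of crossing number $k$ with exactly $k$ crossings. Bienstock and Dean~\cite{bd93} constructed graphs with crossing number four and arbitrarily large rectilinear crossing number.

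There are two known ways to recover a bound in terms of $k=\CR(G)$ without allowing many bends, both found by Bienstock and Dean. The first is to allow a single bend per edge, which gives $\RCR_1(G)=O(k^2)$~\cite{bd93}. The second is to restrict the maximum degree $\Delta$, which gives $\RCR_0(G)=O(\Delta k^2)$~\cite{bd92}. As far as we know, it has remained open whether either exponent can be lowered, even if any constant number of bends is allowed in the first problem, and even if $\Delta=3$ in the second. Schaefer's survey~\cite{schaefer} gives an account of these and related parameters.

Other upper bounds involve the number $n$ of vertices. Shahrokhi et al.~\cite{sssv} showed that $\RCR_0(G)=O((k+\sum_v\deg(v)^2)\log n)$. Bounds linear in $n$ hold for bounded-degree graphs that have bounded treewidth~\cite{wt} or exclude a single-crossing graph as a minor~\cite{dlr}. Such estimates give no control in terms of $k$ alone: $G$ may have a huge planar part, and then almost all of it has to stay uncrossed.

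We approach the question with a technique from simultaneous embedding. Frati, Hoffmann, and Kusters~\cite{fhk} redraw two planar graphs with a common subgraph as follows. They detach edges from their endvertices by short \emph{antennas}, and they collapse the components of the common graph. Later they expand each component onto a convex curve, in the order in which a closed curve surrounding it meets the incident edges. They also use a closed curve around a spanning tree, which meets every other edge twice; related constructions go back to Pach and Wenger~\cite{pw}. We apply this scheme to the part of a drawing that is formed by the crossed edges. The main new point is that the number of crossings after the expansion is governed by the \emph{stretch} of the spanning tree. Spanning trees of low stretch were introduced by Alon et al.~\cite{akpw}, and we use those of Abraham and Neiman~\cite{an}.

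\subsubsection{Contribution.} We prove the following for every graph $G$ with crossing number $k$.

\begin{enumerate}
\item $G$ has a drawing with at most one bend per edge and $O(k\log k\log\log k)$ crossings. In this drawing, adjacent edges do not cross and no two edges cross twice. By the examples in~\cite{bd93}, the bend cannot be dispensed with.
\item If $G$ has maximum degree $\Delta$, then it has a straight-line drawing with $O(\Delta^2k\log k\log\log k)$ crossings. This improves on~\cite{bd92} for every fixed $\Delta$, and more generally for $\Delta=o(k/(\log k\log\log k))$.
\end{enumerate}

Every drawing of $G$ has at least $k$ crossings. Hence the worst-case value of $\RCR_b$ is $k^{1+o(1)}$ for every $b\geq 1$, and so is the worst-case value of $\RCR_0$ for every fixed $\Delta\geq 3$. We do not determine whether the logarithmic factors can be removed.

Section~\ref{se:preliminaries} fixes the terminology. Section~\ref{se:general} deals with one-bend drawings of arbitrary graphs, and Section~\ref{se:bounded} with straight-line drawings of graphs of bounded degree. Section~\ref{se:conclusions} lists the questions that remain.

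\section{Preliminaries}
\label{se:preliminaries}

Graphs are finite and simple. In a \emph{drawing}, the vertices are distinct points and the edges are simple polygonal curves that avoid all vertices other than their endvertices. Two edges share finitely many points, each of which is a common endvertex or a proper crossing, and no three edges cross at the same point. A drawing of $G$ is \emph{optimal} if it has $\CR(G)$ crossings. It is well known that in an optimal drawing adjacent edges do not cross and no two edges cross twice~\cite{schaefer}. Its \emph{planarization}, obtained by turning every crossing into a vertex, is therefore a simple plane graph. To keep them apart from the vertices of $G$, we call the vertices of auxiliary plane graphs \emph{nodes}.

Let $K$ be a connected plane graph with at least one edge. A \emph{corner} at a node $z$ is the sector between two edges that are consecutive around $z$. These edges are the \emph{sides} of the corner; they coincide if $z$ has degree one. Every face of $K$ is bounded by one \emph{facial walk}, which passes alternately along an edge and through a corner. An \emph{antenna} of $K$ is a simple curve that leaves a node of $K$ in a corner and does not meet $K$ again. Its other endpoint is its \emph{tip}. Distinct antennas are disjoint, except that they may start at the same node.

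Two pairs $\{a,a'\}$ and $\{b,b'\}$ in a cyclically ordered set \emph{alternate} if the four elements are distinct and occur in the order $a,b,a',b'$ or in its reverse. The Jordan curve theorem has the following consequence.

\begin{prop}\label{pr:jordan}
Suppose that two pairs of points alternate on the boundary of a closed topological disk, and join each pair by a curve. If both curves lie in the disk, or if both avoid its interior, then they intersect.
\end{prop}

Consider a plane tree $\Theta$ and a set $A$ of its leaves. A \emph{thickening} of $\Theta$ is a thin closed topological disk that follows $\Theta$, has $A$ on its boundary, and has the rest of $\Theta$ in its interior. Its boundary defines the cyclic order of $A$ \emph{around} $\Theta$. This order depends only on the rotation system of the smallest subtree that contains $A$.

Set $L(x)=\log_2(x+2)\cdot\log_2\log_2(x+4)$. For $x\geq 0$, this function is nondecreasing, is at least $1$, and satisfies $L(cx)=O(L(x))$ for every constant $c$. We write $d_T$ for the distance in a tree $T$. The following is the unweighted case of the main result of~\cite{an}.

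\begin{theorem}[Abraham and Neiman~\cite{an}]\label{th:stretch}
Every connected graph $K$ with $m$ edges has a spanning tree $T$ such that $\sum_{xy\in E(K)}d_T(x,y)=O(mL(m))$.
\end{theorem}

\section{Graphs of Arbitrary Degree}
\label{se:general}

In this section we turn an optimal drawing of a graph $G$, with $k$ crossings, into a drawing with one bend per edge and $O(kL(k))$ crossings. The crossing number is additive over components and $L$ is nondecreasing. We may therefore assume that $G$ is connected and has at least one edge.

The construction passes through a combinatorial object. An \emph{end} is a pair consisting of an edge and one of its endvertices. A \emph{layout} of $G$ is a cyclic order of all the ends in which no pair of ends of one vertex alternates with a pair of ends of another vertex. The ends of a vertex need not be consecutive. Two edges \emph{conflict} in a layout if their pairs of ends alternate.

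In Step~1 we detach the edges from the vertices, which leaves a plane graph $H$ of maximum degree at most four. In Step~2 we choose a spanning tree in each component of $H$. In Step~3 we join these trees into a single tree, and we read off a layout with few conflicts by walking around it. In Step~4 we remove the conflicts between adjacent edges. In Step~5 we expand the tree into a circular disk and place the vertices outside it, so that every edge has one bend and the crossings are exactly the conflicts.

\subsubsection{Step~1: Antennas.} Choose pairwise disjoint circular disks $D_v$, centered at the vertices $v$ of $G$, so small that $D_v$ meets the drawing only in one radius for each edge incident to $v$. The point where such a radius reaches the boundary of $D_v$ is a \emph{port}. The ports correspond bijectively to the ends of $G$.

Delete the interiors of the disks from the drawing. What remains is a simple plane graph $H$ whose nodes are the ports, of degree one, and the crossings, of degree four. Every edge $e$ of $G$ leaves a path $P_e$ in $H$ between its two ports, and every node of $H$ lies on at most two of these paths. Let $H_1,\dots,H_q$ be the components of $H$, and let $k_j$ be the number of crossings in $H_j$. If $k_j=0$, then $H_j$ is a single edge. Otherwise, every edge of $H_j$ is incident to a crossing, so $H_j$ has at most $4k_j$ edges.

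At each port, we keep the outer half of the deleted radius as an antenna. The inner halves of the radii of $D_v$ form a star that joins $v$ to the tips of its antennas.

\subsubsection{Step~2: Spanning trees.} We state the result of this step for an arbitrary connected plane graph $K$, since it is needed again in Section~\ref{se:bounded}. A \emph{chain} for two antennas $a$ and $a'$ of $K$ is a set $Q$ of edges of $K$ such that:
\begin{enumerate}[(i)]
\item $Q$ contains a side of the corner of $a$ and a side of the corner of $a'$; and
\item any two edges of $Q$ are linked by a sequence of edges of $Q$ in which every two consecutive edges are the sides of a common corner.
\end{enumerate}
For a node $z$, let $E(z)$ be the set of edges of $K$ incident to $z$. The set $E(z)$ satisfies~(ii), and so does the edge set of any subwalk of a facial walk. If two sets satisfy~(ii) and share an edge, then their union satisfies~(ii).

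The proof of the next lemma uses the known correspondence between spanning trees of plane graphs and bipartite chord diagrams; see de Fraysseix~\cite{fraysseix}.

\begin{lemma}\label{le:tree}
Every connected plane graph $K$ with $m\geq1$ edges has a spanning tree $T$ with the following property. Attach any antennas to $K$, and order them cyclically as their tips occur around the tree formed by $T$ and the antennas. Consider a family of pairs of antennas, each with a chain, such that no edge of $K$ is in the chains of more than $c$ pairs. Then the number of ways to choose two alternating pairs from the family is $O(c^2mL(m))$.
\end{lemma}
\begin{proof}
Let $T$ be the tree given by Theorem~\ref{th:stretch}, and let $S=\sum_{xy\in E(K)}d_T(x,y)$. Let $N$ be the union of a small disk around each node and a narrow band along each edge of $T$. Then $N$ is a closed topological disk. Its boundary $\gamma$ crosses each antenna once, and it does so in the cyclic order of the statement. It also crosses each edge not in $T$ twice, once near each of its nodes.

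We associate a curve with every edge $g$ of $K$, called its \emph{trace}. If $g\in T$, the trace is a short curve across the middle of the band of $g$. If $g\notin T$, the trace is the part of $g$ between its two crossings with $\gamma$. The two endpoints of the trace are the \emph{marks} of $g$. The $2m$ marks divide $\gamma$ into $2m$ arcs, one for each corner of $K$. The arc of a corner runs from a mark of one side to a mark of the other side, and the antennas in that corner cross $\gamma$ in this arc.

We first count the pairs of edges whose marks alternate. The traces are pairwise disjoint. Those of the edges in $T$ lie in $N$, and the others avoid the interior of $N$. By Property~\ref{pr:jordan}, the marks of two edges can alternate only if exactly one of the edges is in $T$. So let $g\in T$ and $xy\notin T$. The trace of $g$ cuts $N$ into two parts, one for each component of $T-g$. Hence the marks of $g$ and $xy$ alternate if and only if $g$ lies on the path of $T$ between $x$ and $y$. In total, at most $S$ pairs of edges have alternating marks.

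Now identify $\gamma$ with a circle, preserving the cyclic order, and represent each antenna by its point on $\gamma$. For an edge $g$ of $K$, let $Z_g$ be the union of the straight chord between the marks of $g$ and the closed arcs of all corners that have $g$ as a side. This set is path-connected. Suppose that $Z_g$ meets $Z_{g'}$. Then either the marks of $g$ and $g'$ alternate, or the two sets meet on the circle. In the latter case, some mark of $g'$ is at most two positions away from some mark of $g$, which leaves at most ten choices of $g'$ for each $g$, including $g'=g$. Thus there are at most $2S+10m$ ordered pairs $(g,g')$ with $Z_g\cap Z_{g'}\neq\emptyset$.

If $Q$ is a chain for two antennas, then $\bigcup_{g\in Q}Z_g$ contains the points of both antennas, by~(i), and is path-connected, by~(ii). Consider two alternating pairs of the family, with chains $Q$ and $Q'$. By Property~\ref{pr:jordan}, there are $g\in Q$ and $g'\in Q'$ such that $Z_g$ meets $Z_{g'}$. Each $(g,g')$ arises in this way for at most $c^2$ choices of the two pairs. The number of choices is therefore at most $c^2(2S+10m)=O(c^2mL(m))$.
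\end{proof}

For every component $H_j$ of $H$, let $T_j$ be the spanning tree given by Lemma~\ref{le:tree}.

\subsubsection{Step~3: Layout.} The union of $H$ and the boundaries of the disks $D_v$ is connected, because $G$ is connected. Hence we can join $T_1,\dots,T_q$ into one plane tree by adding some of the arcs into which the ports divide these boundaries. Add all the antennas to this tree, and call the result $\Theta$. Each end of $G$ corresponds to the tip of an antenna, which is a leaf of $\Theta$. Order the ends as these tips occur around $\Theta$.

\begin{lemma}\label{le:layout}
This order is a layout of $G$ with $O(kL(k))$ conflicts.
\end{lemma}
\begin{proof}
The stars of Step~1 are pairwise disjoint and meet $\Theta$ only in the tips. Hence they avoid the interior of a suitable thickening of $\Theta$. By Property~\ref{pr:jordan}, no pair of ends of one vertex alternates with a pair of ends of another vertex. So the order is a layout.

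Suppose that $P_e$ and $P_f$ lie in different components of $H$. Then the path of $\Theta$ between the two tips of $e$ is disjoint from the path between the two tips of $f$. Both paths lie in the thickening, so $e$ and $f$ do not conflict, again by Property~\ref{pr:jordan}.

It remains to count the conflicts within a component $H_j$. There are none if $k_j=0$. Otherwise, note that $T_j$ and its antennas form a subtree of $\Theta$, so the layout orders these antennas as in Lemma~\ref{le:tree}. For an edge $e$ of $G$ with $P_e\subseteq H_j$, the union of the sets $E(z)$ over the nodes $z$ of $P_e$ is a chain for the two antennas of $e$. An edge of $H_j$ lies in at most four such chains, since each of its two nodes is on at most two paths $P_e$. By Lemma~\ref{le:tree}, there are $O(k_jL(k_j))$ conflicts within $H_j$. The claim follows from $\sum_jk_j=k$.
\end{proof}

\subsubsection{Step~4: Adjacent edges.} The usual exchange argument for adjacent edges also works for layouts.

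\begin{lemma}\label{le:adjacent}
In a layout of $G$ with the minimum number of conflicts, no two adjacent edges conflict.
\end{lemma}
\begin{proof}
Suppose that two edges $e$ and $f$ with a common endvertex $v$ conflict. Exchange the positions of their ends at $v$. Every vertex occupies the same set of positions as before, so the result is a layout. Only one of the three ways to pair up four positions is alternating, so $e$ and $f$ no longer conflict.

The ends of any third edge $h$ split the cyclic order into two intervals. If one interval contains all four ends of $e$ and $f$, then $h$ conflicts with neither edge, before or after the exchange. If one interval contains exactly three of them, then $h$ conflicts with exactly one of $e$ and $f$, before and after. If each interval contains two of them, then $h$ conflicted with both edges before the exchange, since their ends alternated. Hence the number of conflicts has decreased, a contradiction.
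\end{proof}

\subsubsection{Step~5: Expansion.} A layout readily gives a drawing with two bends per edge: put the ends on a convex curve, draw each edge as a chord, and join each vertex to its ends from the outside. To save one bend, we place the vertices in such an order that each of them can be aimed at the bends that already exist.

\begin{lemma}\label{le:expansion}
Suppose that $G$ has a layout in which no two adjacent edges conflict. Then $G$ has a drawing with at most one bend per edge in which conflicting edges cross exactly once and no other edges cross.
\end{lemma}
\begin{proof}
Cut the layout anywhere to make it a linear order. The \emph{span} of a vertex is the interval from its first end to its last end. Order the vertices by their first ends, and direct each edge from its earlier endvertex to its later one. If $u$ is earlier than $v$, then no end of $u$ lies in the span of $v$. Otherwise, this end and the first end of $u$ would alternate with the first and last ends of $v$.

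Fix a closed circular disk $\Pi$. We place the vertices in the above order outside $\Pi$. Together with each vertex, we place all of its ends on the boundary of $\Pi$. The straight-line segments from a vertex to its ends are its \emph{legs}. We maintain the following invariants.

\begin{itemize}
\item {\sc Order}: the placed ends are distinct points, whose clockwise order agrees with the layout.
\item {\sc Legs}: each leg meets $\Pi$ only in its end, and legs of distinct vertices are disjoint.
\item {\sc Alignment}: for each edge directed from $u$ to a placed vertex $v$, the end of this edge at $v$ lies on the segment between $v$ and the end of this edge at $u$.
\end{itemize}

Let $v$ be the next vertex. Its span contains no placed end. Hence all the ends of $v$ belong to the same gap between cyclically consecutive placed ends. Let $I$ be the corresponding open arc of the boundary of $\Pi$, or the whole boundary if $v$ is the first vertex. Choose a point $x\in I$. The existing legs form a compact set that does not contain $x$. So there is an open disk $B$, centered at $x$, that avoids these legs and meets the boundary of $\Pi$ only in $I$.

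Place $v$ on the outward normal of $\Pi$ at $x$. Let $J$ be the closed arc of the boundary of $\Pi$ that is visible from $v$; it is delimited by the two tangents from $v$. If $v$ is close enough to $x$, then both $v$ and $J$ lie in $B$.

Consider an edge directed into $v$. Its other end $t$ has already been placed, and $t\notin J$. The segment from $v$ to $t$ therefore enters $\Pi$ at a point $s$ in the relative interior of $J$. Place the end of this edge at $v$ on $s$. This ensures {\sc Alignment}.

We check that the points $s$ obtained in this way occur along $J$ in the order required by the layout. Distinct incoming edges give chords $st$ on distinct lines through $v$. These chords are pairwise disjoint, since $v\notin\Pi$, and each has one endpoint in $J$ and one outside $J$. Hence the clockwise order of the points $s$ along $J$ is the reverse of the clockwise order of the points $t$ along the complementary arc. In the layout, the incoming edges do not conflict, and each has one end in the span of $v$ and one outside it. So there, too, the order of their ends at $v$ is the reverse of the order of their other ends along the complementary interval. The other ends have been placed in accordance with the layout, and thus so have the points $s$.

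Insert the ends of the outgoing edges of $v$ into the relative interior of $J$, in the positions that the layout prescribes relative to the points $s$ and to each other. Now {\sc Order} holds. The legs of $v$ lie in $B$ and meet $\Pi$ only in their ends, so {\sc Legs} holds as well. Note that the legs of $v$ have distinct directions, so they share only the point $v$.

When all vertices are placed, draw each edge as its two legs together with the chord between its ends. By {\sc Alignment}, it has at most one bend. By {\sc Legs}, there is no crossing outside the interior of $\Pi$, and no edge passes through a vertex. By {\sc Order}, two chords cross if and only if their edges conflict. Finally, a small perturbation of the bends ensures that no three edges cross at one point, without changing which pairs cross.
\end{proof}

Putting the steps together, we obtain our first result.

\begin{theorem}\label{th:one-bend}
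Every graph with crossing number $k$ has a drawing with at most one bend per edge and $O(kL(k))$ crossings, in which adjacent edges do not cross and no two edges cross twice.
\end{theorem}
\begin{proof}
As observed above, it suffices to treat a connected graph with at least one edge. Take a layout with the minimum number of conflicts. By Lemma~\ref{le:layout}, this number is $O(kL(k))$. By Lemma~\ref{le:adjacent}, no two adjacent edges conflict. Lemma~\ref{le:expansion} provides the drawing.
\end{proof}

\section{Graphs of Bounded Degree}
\label{se:bounded}

In this section we construct a straight-line drawing with $O(\Delta^2kL(k))$ crossings of a graph $G$ with maximum degree $\Delta$ and crossing number $k$. By F\'ary's theorem, we may assume that $k\geq1$. Let $P$ be the planarization of an optimal drawing of $G$.

Without bends, it is the vertices themselves that we put on convex curves, rather than the ends. Every edge between two vertices on the same curve then becomes a chord, even if it was uncrossed before. We have to make sure that these additional chords have short chains.

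In Step~1 we augment the subgraph of $P$ formed by the crossed edges until every short detour outside it joins two nearby corners. In Step~2 we select the vertices that go on the convex curves, and we give each of them an antenna. In Step~3 we bound the number of crossings among the chords by Lemma~\ref{le:tree}. In Step~4 we expand the spanning trees into convex polygons and draw the rest of $G$ around them.

\subsubsection{Step~1: Augmentation.} Let $H$ be a subgraph of $P$ without isolated nodes. A \emph{shortcut} of $H$ is a path or a cycle of $P$ with one, two, or three edges, none of them in $H$, that starts and ends in $H$ and has no other node in $H$. It leaves $H$ in a corner and returns in a corner. The shortcut is \emph{local} if these corners coincide, or if they are joined by a subwalk with at most six edges of a facial walk of a component of $H$.

\begin{lemma}\label{le:augmentation}
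There is a subgraph $H$ of $P$, with at most $70k$ edges and no isolated node, that contains all the crossed edges of $G$ and has only local shortcuts.
\end{lemma}
\begin{proof}
Start with the union of the crossed edges of $G$. Every edge of this subgraph of $P$ is incident to a crossing, so it has at most $4k$ edges and at most $k$ components. As long as there is a shortcut that is not local, add it to $H$.

To bound the number of additions, let $\Psi$ be the sum of $\max\{0,\ell-7\}$ over the lengths $\ell$ of all facial walks of all components of $H$. Initially $\Psi\leq8k$. Consider the addition of a shortcut with $r\leq3$ edges.

If the shortcut joins two components, then two facial walks, of lengths $\ell_1$ and $\ell_2$, merge into one of length $\ell_1+\ell_2+2r$. This increases $\Psi$ by at most $2r+7\leq13$, and it happens at most $k$ times.

Otherwise, the shortcut lies in a face of one component, and its corners divide the facial walk of that face into two subwalks. Their lengths $\ell_1$ and $\ell_2$ are at least $7$, since the shortcut is not local. The facial walk is replaced by two, of lengths $\ell_1+r$ and $\ell_2+r$. This decreases $\Psi$ by $7-2r\geq1$. Since $\Psi\geq0$, it happens at most $8k+13k$ times.

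Thus at most $22k$ shortcuts are added, and $H$ ends up with at most $4k+66k$ edges.
\end{proof}

Fix such a subgraph $H$, with components $H_1,\dots,H_q$. Every node of $P$ outside $H$ is a vertex of $G$, and every edge of $P$ outside $H$ is an uncrossed edge of $G$. Let $T_j$ be the spanning tree of $H_j$ given by Lemma~\ref{le:tree}.

\subsubsection{Step~2: Antennas.} Let $U_j$ consist of the vertices of $G$ that lie in $H_j$, together with the vertices outside $H$ that have a neighbor in $H_j$. The sets $U_j$ are pairwise disjoint. Indeed, a vertex outside $H$ with neighbors in two components would yield a shortcut that is not local. Call an edge of $G$ \emph{inner} if both of its endvertices belong to the same set $U_j$. Let $F$ be the graph obtained from $G$ by deleting the inner edges.

\begin{prop}\label{pr:outer}
Every edge of $F$ is uncrossed and has no endvertex in $H$.
\end{prop}
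\begin{proof}
An edge of $G$ that is contained in $H$ is inner; this includes all crossed edges. Let $vw$ be any other edge with $v\in H_j$. If $w\notin H$, then $w\in U_j$. If $w\in H$, then $vw$ is a shortcut, hence it is local and $w\in H_j$. In both cases, $vw$ is inner.
\end{proof}

We assign an antenna of $H_j$ to every vertex of $U_j$. For a vertex $w\in U_j$ outside $H$, the antenna is one of the edges that join $H_j$ to $w$, chosen arbitrarily; its tip is $w$. For a vertex $v\in U_j$ in $H_j$, the antenna is a new short curve in an arbitrary corner at $v$, which meets $P$ only in $v$. Such a vertex is isolated in $F$, by Property~\ref{pr:outer}. In the drawing of $F$, we move it to the tip of its antenna.

Let $\Theta_j$ be the tree formed by $T_j$ and these antennas. By Property~\ref{pr:outer}, the drawing of $F$ is plane and meets $\Theta_j$ exactly in the tips, that is, in $U_j$. The trees $\Theta_j$ are pairwise disjoint. Hence they have pairwise disjoint thickenings $\Pi_j$ such that $\Pi_j$ meets $F$ exactly in $U_j$. We order $U_j$ cyclically along the boundary of $\Pi_j$.

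\subsubsection{Step~3: Chains.} We say that two inner edges \emph{conflict} if their endvertices belong to the same set $U_j$ and alternate in its cyclic order.

\begin{lemma}\label{le:chains}
There are $O(\Delta^2kL(k))$ conflicts between inner edges.
\end{lemma}
\begin{proof}
Fix $j$. For each edge $e=xy$ of $G$ with $x,y\in U_j$, we define a chain $Q_e$ in $H_j$ for the antennas of $x$ and $y$. As before, $E(z)$ is the set of edges of $H_j$ incident to $z$. There are three cases.

\begin{enumerate}[(a)]
\item The edge $e$ is contained in $H$. Let $Q_e$ be the union of the sets $E(z)$ over all the nodes $z$ on $e$, including $x$ and $y$.
\item The edge $e$ is the antenna of one of its endvertices, say $y$. Then both antennas start at $x$. Let $Q_e=E(x)$.
\item Otherwise, extend $e$ by the antennas of those of its endvertices that lie outside $H$. The result is a shortcut, so it is local. Let $W_e$ be a subwalk of a facial walk, with at most six edges, that joins its two corners. If the corners coincide, let $W_e$ be one side of this corner. Let $Q_e$ consist of the edges of $W_e$, together with $E(x)$ if $x\in H$, and with $E(y)$ if $y\in H$.
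\end{enumerate}

In cases (a) and (b), $Q_e$ is clearly a chain. Consider case (c). If $x\notin H$, then the corner of the antenna of $x$ is one of the two corners of the shortcut, so it has a side in $W_e$. If $x\in H$, then that corner has its sides in $E(x)$, and $E(x)$ shares an edge with $W_e$. The same holds for $y$. Hence $Q_e$ is a chain in this case, too.

Now fix an edge $g$ of $H_j$. We claim that it lies in $O(\Delta)$ of these chains. Suppose first that $g$ belongs to $Q_e$ as a member of a set $E(z)$. Then $z$ is one of the two nodes of $g$, and $e$ ends at $z$ or passes through it. This holds for at most $2\max\{\Delta,2\}$ edges $e$.

Suppose next that $g$ belongs to $W_e$. The edge $g$ occurs twice on facial walks. For each occurrence, the subwalks with at most six edges that contain it visit at most twelve nodes altogether. Hence the shortcut of $e$ starts and ends in a set of at most $24$ nodes that depends only on $g$. These start and end nodes are vertices of $G$, because all the edges of $P$ at a crossing belong to $H$. Each endvertex of $e$ is one of these vertices or a neighbor of one, so it belongs to a fixed set of at most $24(\Delta+1)$ vertices. The edges $e$ in case (c) are uncrossed, so they form a simple planar graph on this set. Thus there are at most $72(\Delta+1)$ of them, which proves the claim.

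Let $m_j$ be the number of edges of $H_j$. By Lemma~\ref{le:tree}, with $c=O(\Delta)$, there are $O(\Delta^2m_jL(m_j))$ conflicts within $U_j$. The statement follows from $\sum_jm_j\leq70k$.
\end{proof}

\subsubsection{Step~4: Expansion.} We use two classical facts. First, suppose that every face of a connected simple plane graph is bounded by a cycle, and that any two of these cycles are disjoint, meet in a single vertex, or meet in a single edge. Then the graph is $3$-connected~\cite[Section~5.5]{mt}. Second, by Steinitz's theorem, a $3$-connected plane graph is the graph of a convex polytope whose facets correspond to its faces. A Schlegel diagram of this polytope is a plane straight-line drawing, with any prescribed face as the outer face, in which all the other faces are strictly convex polygons~\cite[Lectures~4 and~5]{ziegler}.

\begin{lemma}\label{le:convex}
There are a plane straight-line drawing of $F$ and pairwise disjoint strictly convex polygonal regions $R_1,\dots,R_q$ such that $R_j$ meets the drawing exactly in $U_j$. Moreover, the vertices of $U_j$ are vertices of $R_j$, and they occur around $R_j$ in their cyclic order or in its reverse.
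\end{lemma}
\begin{proof}
Add the boundary of each disk $\Pi_j$ to $F$ as a cycle $C_j$. Subdivide this cycle with dummy nodes, so that it has at least four nodes and no two vertices of $U_j$ are consecutive on it. No edge of $F$ joins two vertices of $U_j$. Hence the cycles $C_j$ are induced, they are pairwise disjoint, and each of them bounds a face.

We triangulate all the other faces, using only edges with at least one new node. First, make the graph connected by inserting paths of length two. Next, insert into each face other than the $\Pi_j$ a cycle with one new node for each corner of the face, and join each of these nodes to the node of its corner. Now all faces are bounded by cycles. Finally, insert into each face other than the $\Pi_j$ a new node adjacent to all the nodes on its boundary. The resulting plane graph is simple, its faces are triangles and the disks $\Pi_j$, and the cycles $C_j$ are still induced.

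Suppose that two facial cycles share two nodes. At least one of the cycles is a triangle, so these nodes are adjacent. The edge between them lies on both cycles, as all facial cycles are induced. If the cycles shared three nodes, then both would be the same triangle, which is impossible in a connected graph with more than three nodes. Hence the graph is $3$-connected.

Take a Schlegel diagram whose outer face is a triangle, and let $R_j$ be the region bounded by $C_j$. Deleting all the added nodes and edges leaves the required drawing of $F$.
\end{proof}

This completes the construction and gives our second result.

\begin{theorem}\label{th:straight}
Every graph with maximum degree $\Delta$ and crossing number $k$ has a straight-line drawing with $O(\Delta^2kL(k))$ crossings.
\end{theorem}
\begin{proof}
Draw $F$ by Lemma~\ref{le:convex}, and add the inner edges as straight-line segments. An inner edge with endvertices in $U_j$ lies in $R_j$. It contains no other vertex, because $R_j$ is strictly convex, and it crosses no edge of $F$. Two inner edges cross if and only if they conflict. By Lemma~\ref{le:chains}, there are $O(\Delta^2kL(k))$ crossing pairs. A small perturbation of the vertices ensures that no three edges cross at one point.
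\end{proof}

\section{Conclusions}
\label{se:conclusions}

We have shown that the number of crossings needed with one bend per edge, and with straight edges if the degree is bounded, is near-linear in the crossing number. This determines the exponent in the two problems of Bienstock and Dean, but it leaves a gap of $\log k\log\log k$. The main remaining question is whether $\RCR_b(G)=O(\CR(G))$ holds for some constant $b$, and whether $\RCR_0(G)=O(\CR(G))$ holds for graphs of bounded degree.

The logarithmic factors enter our proofs only through Theorem~\ref{th:stretch}, which is applied only to planar graphs. Any better bound on the stretch of spanning trees of planar graphs would carry over to both results. This alone cannot give a linear bound, since every spanning tree of a square grid with $n$ vertices has average stretch $\Omega(\log n)$~\cite{akpw}.

Two further questions concern the other parameters of the drawings. Some dependence on $\Delta$ is necessary in Theorem~\ref{th:straight}, by~\cite{bd93}; can it be made linear, as in~\cite{bd92}, while keeping the dependence on $k$ near-linear? Finally, the proof of Lemma~\ref{le:expansion} places the vertices in ever smaller neighborhoods. It would be interesting to know whether the bound of Theorem~\ref{th:one-bend} can be attained on a grid of polynomial size.

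\end{document}
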